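\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The moduli space of translating surfaces]{The full moduli space of surfaces translating by sub-affine-critical powers of Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

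\begin{document}

\begin{abstract}
For every $0<\alpha<1/4$, we determine the space of all convex surfaces in $\R^3$ that translate under the flow by the $\alpha$-th power of Gauss curvature. B.~Choi, K.~Choi and S.~Kim built a separate continuous family for each asymptotic shape and showed that no other translators exist. We prove that these families are the pieces of one manifold with boundary, $\R^5\times\overline B^{2m-4}$, where $m$ is the largest integer with $\alpha m^2<1$. Our parametrization is real analytic on each piece, makes the action of rotations linear, and is continuous in $\alpha$ even where $m$ jumps. Each translator is determined by its Taylor polynomial of degree $m$ at one point. Finally, the moduli space is a $C^1$ manifold with boundary if and only if $\alpha\ge1/16$; for smaller powers it has cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

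Under the $\alpha$-Gauss curvature flow, a complete convex surface in $\R^3$ moves inward with normal speed $K^\alpha$. A translator is a surface that this flow merely shifts. With the velocity normalized to $\mathbf e_3$, the graph $x_3=u(x)$ of an entire convex function is a translator when
\begin{equation}\label{eq-u}
\det D^2u=(1+|Du|^2)^{2-\frac1{2\alpha}}.
\end{equation}
This paper concerns the sub-affine-critical powers $0<\alpha<1/4$, for which all translators are such graphs \cite{CCKreg}. We write $\X_\alpha$ for the set of all translators, with the topology of locally uniform convergence of $u$. Our aim is to describe this space completely.

At the affine-critical power $\alpha=1/4$, the entire solutions are quadratic polynomials by J\"orgens' theorem \cite{Jor}, so they form a copy of $\R^5$. For $\alpha>1/2$, Urbas \cite{Urb} matched translators with bounded convex domains. Jian--Wang \cite{JW} found infinitely many entire solutions for smaller powers, and B.~Choi \cite{Choi} constructed families for sub-affine-critical powers in all dimensions.

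For $\alpha<1/4$, translators are sorted by their shape at infinity.

\begin{definition}[Blow-down]
The blow-down of a translator is the locally uniform limit of $\lambda^{-\frac1{1-2\alpha}}u(\lambda x)$ as $\lambda\to\infty$. It is called round if its level curves are circles, and $k$-fold if they are preserved by exactly $k$ rotations.
\end{definition}

Put $m=m(\alpha):=\lceil\alpha^{-1/2}\rceil-1$, the largest integer with $\alpha m^2<1$. By Andrews' classification of shrinking curves \cite{And}, a blow-down is round or $k$-fold with $3\le k\le m$; see also Daskalopoulos--Savin \cite{DS}. The main theorem of B.~Choi, K.~Choi and S.~Kim \cite{CCKex} gives a continuous $(2m+1)$-parameter family of translators with round blow-down, and a continuous $(2k-1)$-parameter family for each $k$-fold blow-down. In \cite{CCKcl} the same authors proved that these families contain every translator. They also showed that the translators with round blow-down form a space $\X^\infty_\alpha$ homeomorphic to $\R^{2m+1}$, and that those with $k$-fold blow-down form a space $\X^k_\alpha$ homeomorphic to $\R^{2k-1}\times\Sp^1$.

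These results treat each piece by itself. They do not say whether one piece meets the closure of another, or whether $\X_\alpha$ is connected. We show that all the families belong to a single one. The precise version of the following statement is Theorem \ref{thm-precise}.

\begin{theorem}[Moduli space]\label{thm-main}
For $\alpha\in(0,1/4)$, the space $\X_\alpha$ is homeomorphic to $\R^5\times\overline B^{2m-4}$, where $\overline B^{2m-4}$ is the closed unit ball of $\CC^{m-2}$. If $\emptyset=\Sp^{-1}\subset\Sp^1\subset\Sp^3\subset\dots\subset\Sp^{2m-5}$ are the unit spheres of $\CC^0\subset\CC^1\subset\dots\subset\CC^{m-2}$, the homeomorphism identifies
\[
\X^\infty_\alpha\ \text{ with }\ \R^5\times B^{2m-4},\qquad
\X^k_\alpha\ \text{ with }\ \R^5\times(\Sp^{2k-5}\setminus\Sp^{2k-7}).
\]
The parametrization is real analytic on each of these pieces, and rotations about the $x_3$-axis act linearly on the parameters. After a rescaling of the coordinate axes, it is jointly continuous in the parameters and in $\alpha\in(0,1/4)$, including at the values where $m$ jumps.
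\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
power & pieces \cite{CCKex,CCKcl} & whole space & regularity\\ \hline\hline
$\frac19\le\alpha<\frac14$ & $\R^5$ & $\R^5$ & analytic\\ \hline
$\frac1{16}\le\alpha<\frac19$ & $\R^7,\ \R^5\times\Sp^1$ & $\R^5\times\overline B^2$ & $C^1$ with boundary\\ \hline
$\frac1{25}\le\alpha<\frac1{16}$ & $\R^9,\ \R^5\times\Sp^1,\ \R^7\times\Sp^1$ & $\R^5\times\overline B^4$ & cusps along $\X^3_\alpha$\\ \hline
\end{tabular}
\medskip
\caption{the moduli space in the first three ranges of $\alpha$}
\end{table}

The parameters in \cite{CCKex} are coefficients of an expansion at infinity, so they only make sense for a fixed blow-down. Ours are computed from finitely many derivatives at the tip, that is, the lowest point of the surface. This is possible because of the following rigidity.

\begin{theorem}[Finite determination]\label{thm-jet}
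Let $u,\tilde u$ be translators with the same $\alpha\in(0,1/4)$. Set $n=k$ if the blow-down of $u$ is $k$-fold, and $n=m$ if it is round.
\begin{enumerate}[(a)]
\item If $u$ and $\tilde u$ have the same Taylor polynomial of degree $n$ at some point, then $u=\tilde u$.
\item Unless $u-\tilde u$ is constant, $Du=D\tilde u$ holds at no more than $n-1$ points.
\item Some translator other than $u$ has the same Taylor polynomial of degree $n-1$ as $u$ at the tip of $u$.
\end{enumerate}
\end{theorem}

It is natural to ask whether the homeomorphism in Theorem \ref{thm-main} can be made differentiable across the pieces. The answer depends on $\alpha$. Let $v$ be the Legendre transform of $u$. Identify $\R^2$ with $\CC$, write $\p=\frac12(\p_1-i\p_2)$ and $\bar\p=\frac12(\p_1+i\p_2)$, and set
\begin{equation}\label{eq-jet}
a_j(v):=\bar\p^{\,j}v(0),\qquad A_nv:=(a_0(v),\dots,a_n(v))\in E_n:=\R\times\CC^n .
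\end{equation}
The tangent cone of a subset of a normed space at a point $v$ consists of the limits of $\lambda_i(v_i-v)$, where $\lambda_i>0$ and $v_i\to v$ within the subset.

\begin{theorem}[Regularity at the boundary]\label{thm-reg}
Fix $\alpha\in(0,1/4)$, $R>0$ and an integer $j\ge0$. Regard $\X_\alpha$ as a subset of $C^j(\overline B_R)$ by means of the Legendre transform.
\begin{enumerate}[(a)]
\item $A_m$ is a locally bi-Lipschitz homeomorphism from $\X_\alpha$ onto the closure of an open subset of $E_m$. Its inverse is $C^1$ up to the boundary.
\item At each point of $\X^k_\alpha$, $3\le k\le m$, the tangent cone of $\X_\alpha$ is a half-space of dimension $2k+1$.
\item If $\alpha\ge1/16$, the parametrization in Theorem \ref{thm-main} is a $C^1$ embedding. If $\alpha<1/16$ and $3\le k<m$, no point of $\X^k_\alpha$ has a neighborhood in $\X_\alpha$ that is bi-Lipschitz equivalent to an open subset of a closed Euclidean half-space.
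\end{enumerate}
\end{theorem}

The proof is modeled on Schur's algorithm \cite{Sch}. Suppose the first few Taylor coefficients of a holomorphic self-map of the disc are given and do not yet determine it. Then the next coefficient ranges over a closed disc, and each boundary point of that disc comes from exactly one finite Blaschke product. We show that translators behave in the same way, with the $k$-fold translators in the role of Blaschke products. If $A_{k-1}v$ does not determine $v$, then $a_k(v)$ ranges over a closed Jordan domain, whose boundary is traced once as the $k$-fold blow-down rotates.

The main tool is a sharp count of the critical points of the difference of two translators. Counting critical points by winding numbers is classical for planar elliptic equations \cite{HW,Ale}. The comparison of a solution with its mirror image in Lemma \ref{lem-mirror} is adapted from Angenent--Fiedler \cite{AF}. The weighted linear theory follows \cite{CHS,LM} and \cite[Section 3]{CCKex}. From \cite{CCKreg,CCKex,CCKcl} we use only the description of a single translator at infinity, Theorem \ref{thm-CCK} below.

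\section{Preliminaries and main result}

\subsection{Change of coordinates}

Throughout the paper,
\[
p:=\frac1{2\alpha}>2,\qquad \kappa:=\frac1{p\sqrt{p-1}},\qquad y=re^{i\theta}.
\]
We fix a smooth cutoff $\chi$ with $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. A \emph{profile} is a positive $2\pi$-periodic solution of
\begin{equation}\label{eq-h}
h''+h=h^{1-2p}.
\end{equation}
Profiles are the support functions of the closed embedded shrinkers for the flow of curves by the power $\frac\alpha{1-\alpha}$ of curvature.

\begin{theorem}[Shrinkers, \cite{And}]\label{thm-And}
The profiles are $h\equiv1$ and, for each integer $3\le k\le m$, the rotations of one function $h_k$ of least period $2\pi/k$.
\end{theorem}

We normalize $h_k$ to have its maximum at $0$. We say that $h_k(\theta-\phi)$ has \emph{type} $k$ and \emph{phase} $e^{ik\phi}$, and that $h\equiv1$ has type $\infty$. Type and phase determine the profile.

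Equation \eqref{eq-h} conserves the energy $\mathcal E(h)=h'^2+h^2+\frac1{p-1}h^{2-2p}$, whose potential part is strictly convex and proper on $(0,\infty)$. Hence each energy above $\mathcal E(1)$ carries exactly one orbit, which is periodic. Moreover $h_k$ is even, $h_k'<0$ on $(0,\pi/k)$, and the zeros of $h_k'$ are simple. The period is continuous in the energy and tends to $2\pi\sqrt\alpha<2\pi/m$ as the energy decreases to $\mathcal E(1)$. So the intermediate value theorem and the uniqueness in Theorem \ref{thm-And} give
\begin{equation}\label{eq-order}
\mathcal E(h_3)>\mathcal E(h_4)>\dots>\mathcal E(h_m)>\mathcal E(1).
\end{equation}

\begin{theorem}[Asymptotics, {\cite[Theorem 1.1]{CCKreg}, \cite[Sections 1.1--1.2]{CCKcl}}]\label{thm-CCK}
For $\alpha\in(0,1/4)$, every translator is the graph of an entire smooth strictly convex function $u$ comparable to $|x|^{\frac1{1-2\alpha}}$ near infinity. There are a profile $h$ and $\eps>0$ such that the support function $S(l,\cdot)$ of the curve $\{u=l\}$ satisfies, uniformly in $\theta$,
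\[
S(l,\theta)=c_\alpha l^{1-2\alpha}h(\theta)+O(l^{1-2\alpha-\eps})\quad\text{as }l\to\infty,\qquad c_\alpha:=(2\alpha)^\alpha(1-2\alpha)^{\alpha-1}.
\]
\end{theorem}

We call $h$ the profile of the translator, and we give the translator the type and phase of $h$. Thus $\X^k_\alpha$ is the set of translators of type $k$.

The Legendre transform turns \eqref{eq-u} into
\begin{equation}\label{eq-v}
\det D^2v=f_p(y):=(1+|y|^2)^{p-2}\qquad\text{on }\R^2 .
\end{equation}
From now on we identify $\X_\alpha$ with the set of smooth convex superlinear solutions of \eqref{eq-v}, and we put $\X=\{(\alpha,v):0<\alpha<1/4,\ v\in\X_\alpha\}$. Locally uniform convergence of $u$ is equivalent to that of $v$. By interior regularity \cite[Chapters 3--4]{Fig}, it is also equivalent to $C^\infty_{\rm loc}$ convergence.

Translations of the surface add affine functions to $v$ and do not change the profile. The rotation $R_\phi v(y):=v(e^{-i\phi}y)$ multiplies $a_j$ by $e^{ij\phi}$, and it multiplies the phase of a translator of type $k$ by $e^{ik\phi}$. We also write $R_\phi$ for this action on $E_n$. The reflection $v(y)\mapsto v(\bar y)$ conjugates each $a_j$ and the phase. The radial function with $v_r^2=((1+r^2)^{p-1}-1)/(p-1)$ shows that $\X^\infty_\alpha\ne\emptyset$.

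\begin{lemma}[Compactness]\label{lem-proper}
The map $(\alpha,v)\mapsto(\alpha,A_2v)$ from $\X$ to $(0,1/4)\times E_2$ is proper.
\end{lemma}
\begin{proof} See Appendix \ref{app-B}. \end{proof}

\subsection{Function space}

Fix $\beta=1/2$. For $\mu\in\R$, let $C^{j,\beta}_\mu$ be the space of functions on $\R^2$ with finite norm
\[
\|w\|_{C^{j,\beta}(B_2)}+\sup_{R\ge1}R^{-\mu}\|w(R\,\cdot)\|_{C^{j,\beta}(B_4\setminus B_1)}.
\]
Write $L_v:=(\cof D^2v)^{ij}\p_{ij}$ for the linearized operator. Since the determinant is quadratic in two dimensions,
\begin{equation}\label{eq-diff}
\det D^2v-\det D^2\tilde v=L_{(v+\tilde v)/2}(v-\tilde v).
\end{equation}
For a profile $h$, set $\bar v_h:=\kappa\,(rh(\theta))^p$ and $t:=\ln(rh(\theta))$.

\begin{lemma}\label{lem-asym}
\begin{enumerate}[(a)]
\item The function $\bar v_h$ is strictly convex and $\det D^2\bar v_h=r^{2p-4}$. In the coordinates $(t,\theta)$, the operator $\bar L:=L_{\bar v_h}$ is
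\begin{equation}\label{eq-Lbar}
\bar Lw=\frac{r^{2p-4}}{\kappa p\,e^{pt}}\left[\frac{w_{tt}+(p-2)w_t}{p-1}+h^{2p-2}(h^2w_\theta)_\theta\right].
\end{equation}
\item If $v\in\X_\alpha$ has profile $h$, there is $\eps>0$ such that $v-\chi\bar v_h\in C^{j,\beta}_{p-\eps}$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{app-A}. \end{proof}

Separating variables in \eqref{eq-Lbar} leads to the periodic Sturm--Liouville problem
\begin{equation}\label{eq-SL}
-(h^2\psi')'=\nu h^{2-2p}\psi\qquad\text{on }\Sp^1 .
\end{equation}
Its eigenvalues are $0=\nu_0<\nu_1\le\nu_2<\nu_3\le\nu_4<\cdots$, and $\nu_j$ grows like $j^2$. Every eigenfunction for $\nu_{2q-1}$ or $\nu_{2q}$ has exactly $2q$ zeros, all simple \cite[Chapter 8, Theorem 3.1]{CL}. Let $\{\psi_j\}$ be an orthonormal eigenbasis of $L^2(h^{2-2p}d\theta)$, and let $\mu_j\ge0$ solve $\mu_j(\mu_j+p-2)=(p-1)\nu_j$. Then $\bar L$ annihilates $e^{\mu_jt}\psi_j$ and $e^{(2-p-\mu_j)t}\psi_j$. Note that $\mu_j<p$ if and only if $\nu_j<2p$.

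For $\varphi=h\psi$, equation \eqref{eq-SL} reads $h^{2p}(\varphi''+\varphi)=(1-\nu)\varphi$. At $\nu=2p$ this is the linearization of \eqref{eq-h}. The computation of the Morse index and kernel by K.~Choi and Sun therefore takes the following form.

\begin{theorem}[Index, {\cite[Theorem 1.2]{CS}}]\label{thm-CS}
If $h$ has type $k<\infty$, then exactly $2k-1$ of the $\nu_j$ are less than $2p$, and the eigenspace for $\nu=2p$ is spanned by $h'/h$.
\end{theorem}

For $h\equiv1$ we have $\nu_{2q-1}=\nu_{2q}=q^2$. So in all cases
\begin{equation}\label{eq-nh}
\mu_{2n(h)}<p\le\mu_{2n(h)+1},\qquad\text{where}\quad
n(h):=\begin{cases}k-1&\text{if $h$ has type }k<\infty,\\ m&\text{if }h\equiv1.\end{cases}
\end{equation}
Since $h_k'$ is odd, the implicit function theorem applies to \eqref{eq-h} in the class of even $2\pi/k$-periodic functions. Hence $h_k$ depends analytically on $\alpha\in(0,k^{-2})$, with values in any $C^j(\Sp^1)$.

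\subsection{Main result}

Let $\mathcal P$ be the set of pairs $(\alpha,z)$ with $\alpha\in(0,1/4)$ and $z=(z_0,z_1,z_2,\dots)\in\R\times\CC\times\CC\times\cdots$ such that
\[
z_j=0\ \text{ for }j>m(\alpha),\qquad Q_\alpha(z):=\sum_{k=3}^{m(\alpha)}\frac{|z_k|^2}{1-\alpha k^2}\le1 .
\]
We give $\mathcal P$ the topology of coordinatewise convergence. For fixed $\alpha$, it is the product of $E_2=\R^5$ with a solid ellipsoid, whose $z_k$-axes shrink to zero as $\alpha\uparrow k^{-2}$. Let $\mathcal P^k$ be the subset on which $Q_\alpha(z)=1$ and $z_k$ is the last nonzero coordinate. Let $\mathcal P^\infty_m$ be the subset on which $Q_\alpha(z)<1$ and $m(\alpha)=m$.

\begin{theorem}[Global family]\label{thm-precise}
There is a homeomorphism $(\alpha,z)\mapsto(\alpha,\Sigma_{\alpha,z})$ from $\mathcal P$ onto $\X$ with the following properties.
\begin{enumerate}[(i)]
\item If $Q_\alpha(z)<1$, then $\Sigma_{\alpha,z}$ has round blow-down. If $(\alpha,z)\in\mathcal P^k$, then it has type $k$ and phase $z_k/|z_k|$.
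\item The tip of $\Sigma_{\alpha,z}$ is $(z_1,z_0)\in\CC\times\R$, and translations leave $z_2,z_3,\dots$ unchanged. Rotation by $\phi$ about the $x_3$-axis acts by $z_j\mapsto e^{ij\phi}z_j$. Reflection in $\{x_2=0\}$ acts by $z_j\mapsto\bar z_j$.
\item The graph function $u_{\alpha,z}(x)$ is real analytic in $(\alpha,z,x)$ on each $\mathcal P^k\times\R^2$ and on each $\mathcal P^\infty_m\times\R^2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-cons}
Theorem \ref{thm-main} follows on dividing $z_k$ by $\sqrt{1-\alpha k^2}$ for $3\le k\le m$. The following facts can also be read off from $\mathcal P$.
\begin{enumerate}[(a)]
\item $\X_\alpha$ is contractible, and $\X^\infty_\alpha$ is open and dense in it.
\item The family with a given $k$-fold blow-down is the product of $\R^5$ with an open hemisphere of dimension $2k-6$. Its closure is obtained by adding all translators of type less than $k$.
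\item $\Sigma_{\alpha,z}$ is invariant under rotation by $2\pi/q$ about the $x_3$-axis exactly when $z_j=0$ for all $j$ not divisible by $q$. For $q>m$ this forces full rotational symmetry. Up to vertical translation, each $k$-fold blow-down belongs to exactly one translator invariant under rotation by $2\pi/k$.
\end{enumerate}
\end{remark}

\section{Jacobi fields and critical points}

Let $L=b^{ij}\p_{ij}$ have smooth positive definite coefficients on $\R^2$, and let $w$ be a nonconstant solution of $Lw=0$. By \cite{HW,Bers}, at every point $y_0$ the function $w-w(y_0)$ vanishes to a finite order $q=q(y_0)\ge1$. Its leading Taylor term solves the equation with coefficients frozen at $y_0$. In the variable $\eta=y-y_0$, that term is therefore
\begin{equation}\label{eq-lead}
\operatorname{Re}\big(c\,(\bar\eta+\lambda\eta)^q\big),\qquad c\ne0,\quad|\lambda|<1.
\end{equation}
Thus critical points are isolated, and $\p w$ has winding number $q-1$ on small circles about $y_0$.

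\begin{definition}[Degree]
The degree of $w$ is $N(w):=1+\sum_{y\in\R^2}(q(y)-1)$, which may be infinite. Constants have degree $0$.
\end{definition}

\begin{lemma}\label{lem-degree}
Let $Lw=0$ on $\R^2$.
\begin{enumerate}[(a)]
\item If $A_nw=0$, then all derivatives of $w$ of order at most $n$ vanish at $0$. If in addition $N(w)\le n$, then $w=0$.
\item Suppose $D(w-r^\mu\varphi(\theta))=o(r^{\mu-1})$ as $r\to\infty$, where $\mu>0$ and $\varphi$ is smooth with exactly $2n\ge2$ zeros, all simple. Then $N(w)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficient of $\bar\eta^q$ in \eqref{eq-lead} is $\frac12(c+\bar c\bar\lambda^q)\ne0$. So if $A_nw=0$ and $w\neq0$, then $N(w)\ge q(0)>n$.

(b) We have $2\p w=e^{-i\theta}r^{\mu-1}(\mu\varphi-i\varphi'+o(1))$. The closed curve $\mu\varphi-i\varphi'$ avoids $0$ and crosses the imaginary axis $2n$ times, always counterclockwise. Hence $\p w$ has no zeros near infinity and has winding number $n-1$ on large circles. This number is the sum of the local winding numbers.
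\end{proof}

We say that $L$ is \emph{asymptotic to $h$} if $b-\chi\cof D^2\bar v_h\in C^{0,\beta}_{p-2-\eps}$ for some $\eps>0$. By Lemma \ref{lem-asym}, this holds for $L_v$ and $L_{(v+\tilde v)/2}$ when $v$ and $\tilde v$ have profile $h$. Define
\[
\J_n(L):=\{w:\ Lw=0\text{ on }\R^2,\ w\text{ has polynomial growth},\ N(w)\le n\}.
\]

\begin{proposition}[Jacobi fields]\label{prop-linear}
Let $L$ be asymptotic to $h$.
\begin{enumerate}[(a)]
\item For every $n\ge0$, the set $\J_n(L)$ is a vector space and $A_n:\J_n(L)\to E_n$ is an isomorphism.
\item If $\mu_{2n(h)}<\mu<p$, then $L:C^{2,\beta}_\mu\to C^{0,\beta}_{\mu+p-4}$ is onto, with kernel $\J_{n(h)}(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\eps<p-2$. Call $\mu$ admissible if $\mu>2-p$ and $\mu\notin\{\mu_j\}$.

\textbf{Step 1.} We show that $L:C^{2,\beta}_\mu\to C^{0,\beta}_{\mu+p-4}$ is onto for admissible $\mu$. If $|F_j(t)|\le e^{\mu t}$ on $\R$, then
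\[
w_j''+(p-2)w_j'-(p-1)\nu_jw_j=F_j
\]
has a unique solution with $|w_j|\le e^{\mu t}/|(\mu-\mu_j)(\mu+p-2+\mu_j)|$. These constants are $O(j^{-2})$, so they are summable. Expansion in $\{\psi_j\}$ and interior elliptic estimates now give a bounded right inverse $G_\mu$ of $\bar L$ on $\R^2\setminus\{0\}$. Here the norms are the weighted ones above, with only the supremum term, taken over all $R>0$.

In these norms, $\bar L+\chi(\cdot/R)(L-\bar L)$ differs from $\bar L$ by $O(R^{-\eps})$. It therefore has a right inverse for large $R$. Solving with this operator and multiplying the solution by $\chi$, we reduce the problem to $Lw=F$ with compactly supported $F$.

Choose $\tau\in(0,p-2)$ with $-\tau\le\mu$. By \eqref{eq-Lbar}, there is $t_0$ such that $Le^{-\tau t}<0$ and $F=0$ on $\{t\ge t_0\}$. Let $w_T$ solve $Lw_T=F$ in the convex domain $\{t<T\}$ with zero boundary values, and put $M_T=\sup_{\{t\le t_0\}}|w_T|$. The maximum principle gives $|w_T|\le M_Te^{-\tau(t-t_0)}$ for $t_0\le t\le T$. If $M_T$ were unbounded as $T\to\infty$, a subsequence of $w_T/M_T$ would converge to a nonzero entire solution of $Lw=0$ that tends to $0$ at infinity. This is impossible. So a subsequence of $w_T$ converges to a solution in $C^{2,\beta}_{-\tau}\subset C^{2,\beta}_\mu$.

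\textbf{Step 2.} Let $W_0$ be the constant $\psi_0$. For $j\ge1$ we have $L(\chi e^{\mu_jt}\psi_j)\in C^{0,\beta}_{\mu_j-\eps+p-4}$. Step 1 then gives $W_j$ with
\[
LW_j=0,\qquad W_j-\chi e^{\mu_jt}\psi_j\in C^{2,\beta}_{\mu_j-\eps/2}.
\]
We claim that every solution $w$ of polynomial growth is a finite combination of the $W_j$. By the Schauder estimates, a solution that is $O(r^\mu)$ lies in $C^{2,\beta}_\mu$. Let $\mu_*$ be the infimum of those $\mu$ for which $w\in\operatorname{span}\{W_j\}+C^{2,\beta}_\mu$. If $\mu_*<0$, the claim follows from the maximum principle.

Suppose $\mu_*\ge0$ and put $\mu=\mu_*+\eps/4$. After subtracting a combination of the $W_j$, we may assume $w\in C^{2,\beta}_\mu$. Pick an admissible $\mu'\in(\mu-\eps,\mu-\eps/2)$. Then $\chi\bar Lw=\chi(\bar L-L)w$ lies in $C^{0,\beta}_{\mu'+p-4}$. The function $w-G_{\mu'}(\chi\bar Lw)$ is $O(r^\mu)$, and $\bar L$ annihilates it outside $B_2$. By separation of variables it equals
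\[
\sum_{\mu_j\le\mu}c_je^{\mu_jt}\psi_j+O(r^{2-p}).
\]
Hence $w-\sum c_jW_j=O(r^{\mu-\eps/2})$, which contradicts the definition of $\mu_*$.

\textbf{Step 3.} Let $w=\sum_{j\le i}c_jW_j$ with $i\ge1$ and $c_i\ne0$. Its leading term at infinity is $r^{\mu_i}h^{\mu_i}\psi$, where $\psi\neq0$ is an eigenfunction for $\nu_i$. Lemma \ref{lem-degree}(b) gives $N(w)=\lceil i/2\rceil$. So $\J_n(L)$ is the span of $W_0,\dots,W_{2n}$, and its dimension is $2n+1=\dim E_n$. By Lemma \ref{lem-degree}(a), $A_n$ is injective on it. This proves (a). Part (b) follows from Step 1 and \eqref{eq-nh}.
\end{proof}

By \eqref{eq-diff}, the difference of any two elements of $\X_\alpha$ solves an elliptic equation, so it has a degree.

\begin{proposition}[Degree of a difference]\label{prop-diff}
Let $v,\tilde v\in\X_\alpha$ have profiles $h,\tilde h$.
\begin{enumerate}[(a)]
\item If $h=\tilde h$, then $N(v-\tilde v)\le n(h)$.
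\item If $h\ne\tilde h$, then $N(v-\tilde v)=\min\{\type v,\type\tilde v\}$.
\end{enumerate}
In both cases $N(v-\tilde v)\le\min\{\type v,\type\tilde v,m\}$.
\end{proposition}

\begin{proof}
In case (a), $v-\tilde v\in C^{2,\beta}_{p-\eps}$ for small $\eps$, and Proposition \ref{prop-linear}(b) applies.

In case (b), assume $\mathcal E(h)\ge\mathcal E(\tilde h)$. By \eqref{eq-order}, the type $k$ of $h$ is finite and is the smaller of the two types. After a rotation, $h=h_k$. The leading term of $v-\tilde v$ is $\kappa r^p(h^p-\tilde h^p)$, and the zeros of $h-\tilde h$ are simple by uniqueness for \eqref{eq-h}. In view of Lemma \ref{lem-degree}(b), it suffices to show that there are $2k$ of them.

Suppose $\mathcal E(h)>\mathcal E(\tilde h)$. Then $\min h<\tilde h<\max h$, so each of the $2k$ intervals of monotonicity of $h$ contains a zero. At a zero we have $|\tilde h'|<|h'|$, so $(h-\tilde h)'$ has the sign of $h'$. Thus each interval contains only one zero.

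Suppose the energies are equal. Then $\tilde h=h(\cdot-\phi)$ with $\phi\not\equiv0$ modulo $2\pi/k$. The equality $h(\theta)=h(\theta-\phi)$ means $\theta\equiv\pm(\theta-\phi)$, that is, $2\theta\equiv\phi$ modulo $2\pi/k$. This has $2k$ solutions on $\Sp^1$.
\end{proof}

Combining this with Lemma \ref{lem-degree}(a), we obtain the following.

\begin{corollary}\label{cor-rigid}
For $v,\tilde v\in\X_\alpha$, the equality $A_nv=A_n\tilde v$ implies $v=\tilde v$ in each of these cases: \emph{(a)} $n=m$; \emph{(b)} $\type v\le n$; \emph{(c)} $v$ and $\tilde v$ have the same profile $h$, and $n=n(h)$.
\end{corollary}

Locally uniform convergence gives no direct control of the blow-down. The next lemma recovers the control that we need.

\begin{lemma}[Mirror comparison]\label{lem-mirror}
Suppose that $v_i\to v$ in $\X_\alpha$ and that all $v_i$ have the same profile $h^*$, of type $k<\infty$. If $v$ has type $k$, then its profile is $h^*$.
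\end{lemma}

\begin{proof}
Let $h$ be the profile of $v$, and fix $\theta_0$ with $h'(\theta_0)>0$. Let $\varrho$ be the reflection in the line $\R e^{i\theta_0}$, and put $w=v-v\circ\varrho$ and $w_i=v_i-v_i\circ\varrho$. The profiles of $v$ and $v\circ\varrho$ differ, so $N(w)=k$. Choose $r_0$ so large that $B_{r_0}$ contains all critical points of $w$ and $\p_\theta v(r_0e^{i\theta_0})>0$.

For large $i$, the winding number of $\p w_i$ on $\p B_{r_0}$ is $k-1$, and $\p_\theta v_i(r_0e^{i\theta_0})>0$. Since $N(w_i)\le k$, the function $w_i$ has no critical points outside $B_{r_0}$. Along the mirror, $\p_rw_i=0$ and $\p_\theta w_i=2\p_\theta v_i$. It follows that $\p_\theta v_i(re^{i\theta_0})>0$ for all $r\ge r_0$. Letting $r\to\infty$ gives $(h^*)'(\theta_0)\ge0$.

Thus $\{h'>0\}\subset\{(h^*)'\ge0\}$. Both sets consist of $k$ equally spaced arcs of length $\pi/k$, so $h$ and $h^*$ have the same phase.
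\end{proof}

\section{Existence of local families}

\begin{proposition}[Local families]\label{prop-local}
Let $v_0\in\X_{\alpha_0}$ have profile $h$, and let $n=n(h)$. For $(\alpha,a)$ in a neighborhood of $(\alpha_0,A_nv_0)$ in $\R\times E_n$, there is $v_{\alpha,a}\in\X_\alpha$ with $A_nv_{\alpha,a}=a$ and with the same type and phase as $v_0$. The function $v_{\alpha,a}(y)$ is real analytic in $(\alpha,a,y)$. At $(\alpha_0,A_nv_0)$ it equals $v_0$, and its derivatives in $a$ there belong to $\J_n(L_{v_0})$.
\end{proposition}

\begin{proof}
We use $p$ as the parameter in place of $\alpha$. Let $\bar v_p$ be the homogeneous solution whose profile has the type and phase of $h$. To obtain analyticity in $y$ as well, we add a translation parameter $\xi$, a device used for example in \cite{Ang}.

\textbf{Step 1.} Take $\eps\in(0,1)$ such that Lemma \ref{lem-asym}(b) holds for $v_0$ and $\mu_{2n}<p_0-\eps$. Convolution with a Gaussian is injective on functions of polynomial growth. So there are $2n+1$ points $\eta_j\in\R^2$ for which
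\[
\Lambda w:=\Big(\int_{\R^2} w(y)e^{-|y-\eta_j|^2}dy\Big)_{j=0}^{2n}
\]
maps $\J_n(L_{v_0})$ isomorphically onto $\R^{2n+1}$. Put $\omega_p=\exp(\chi\ln(\bar v_p/\bar v_{p_0}))$. For $w\in C^{2,\beta}_{p_0-\eps}$, define
\[
\tilde v=\omega_p\,(v_0+w),\qquad
\Phi(w,p,\xi)=\Big(\frac{\det D^2\tilde v}{f_p(\cdot+\xi)}-1,\ \Lambda\big(\tilde v(\cdot-\xi)\big)\Big).
\]
After moving $\xi$ onto the Gaussians and reading $|y|^2$ as $y\cdot y$, these formulas make sense for complex $(w,p,\xi)$ near $(0,p_0,0)$. Outside $B_2$, the function $\omega_p$ is homogeneous of degree $p-p_0$, and
\[
\tilde v=\bar v_p+\omega_p(v_0-\bar v_{p_0}+w),\qquad\det D^2\bar v_p=r^{2p-4}.
\]
On that region, $r^{2-p}D^2(\tilde v-\bar v_p)$ and $r^{4-2p}f_p(\cdot+\xi)-1$ are therefore uniformly bounded in $C^{0,\beta}_{-\eps}$. So $\Phi$ is a bounded map into $C^{0,\beta}_{-\eps}\times\CC^{2n+1}$. Its value at each point $y$ is holomorphic in $(w,p,\xi)$. By Cauchy's estimates, $\Phi$ is holomorphic.

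\textbf{Step 2.} At $(0,p_0,0)$ we have $\Phi=(0,\Lambda v_0)$ and $D_w\Phi=(f_{p_0}^{-1}L_{v_0},\Lambda)$. This derivative is invertible by Proposition \ref{prop-linear}(b). Hence for $(p,\xi,c)$ near $(p_0,0,\Lambda v_0)$, the equation $\Phi=(0,c)$ has a unique small solution $w$. It is analytic in $(p,\xi,c)$, and it is real for real data. Call the corresponding function $\tilde v_{p,\xi,c}$.

For real $p$ and $c$, the function $\tilde v_{p,0,c}$ solves \eqref{eq-v}. Its Hessian is positive definite at the origin and nowhere singular. So it is convex, and then smooth. It equals $\bar v_p+O(r^{p-\eps})$, so it is a translator of the required type and phase.

\textbf{Step 3.} For small real $\xi$, the function $w'=\omega_p^{-1}\tilde v_{p,0,c}(\cdot+\xi)-v_0$ solves $\Phi(w',p,\xi)=(0,c)$. We have $\omega_p(\cdot+\xi)/\omega_p-1=O(|\xi|)$ in $C^{2,\beta}_{-1}$ and $v_0(\cdot+\xi)-v_0=O(|\xi|)$ in $C^{2,\beta}_{p_0-1}$. Thus $\|w'\|\le C(|\xi|+\|w(p,0,c)\|)$ in $C^{2,\beta}_{p_0-\eps}$. On a smaller neighborhood, uniqueness gives
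\[
\tilde v_{p,0,c}(y+\xi)=\tilde v_{p,\xi,c}(y)\qquad\text{for all }y\in\R^2 .
\]
So $\tilde v_{p,0,c}(y)$ is analytic in $(p,c,y)$. At the base point, its derivative in $c$ is the inverse of $\Lambda|_{\J_n(L_{v_0})}$. By Proposition \ref{prop-linear}(a) and the inverse function theorem, we can replace the parameter $c$ by $a=A_n\tilde v_{p,0,c}$.
\end{proof}

\section{Construction of global coordinates}

For $2\le k\le m$, define the following subsets of $E_k$:
\[
V_k:=A_k(\X_\alpha),\qquad U_k=U_k(\alpha):=A_k(\{v\in\X_\alpha:\type v>k\}).
\]
By Lemma \ref{lem-proper}, $V_k$ is closed and its projection to $E_2$ is proper. The set $U_k$ is nonempty because of the radial translator. It is open by Proposition \ref{prop-local}, since $n(h)\ge k$ whenever $h$ has type greater than $k$. For the same reason, for $k\ge3$ the set
\[
\mathcal U_k:=\{(\alpha,a):\ 0<\alpha<k^{-2},\ a\in U_{k-1}(\alpha)\}
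\]
is open in $\R\times E_{k-1}$. Corollary \ref{cor-rigid}(b) shows that
\begin{equation}\label{eq-type}
A_kv\in U_k\quad\Longleftrightarrow\quad\type v>k .
\end{equation}
All types exceed $2$. Hence $U_2=V_2$ is open, closed and nonempty, and so
\begin{equation}\label{eq-U2}
U_2=V_2=E_2 .
\end{equation}

\begin{proposition}[Range of the next coefficient]\label{prop-schur}
Let $3\le k\le m$.
\begin{enumerate}[(a)]
\item For $a\in U_{k-1}$ and $\zeta\in\Sp^1$, there is exactly one translator $v_{a,\zeta}$ of type $k$ and phase $\zeta$ with $A_{k-1}v_{a,\zeta}=a$. The function $v_{a,\zeta}(y)$ is real analytic in $(\alpha,a,\zeta,y)\in\mathcal U_k\times\Sp^1\times\R^2$.
\item The map $\Gamma_a(\zeta):=a_k(v_{a,\zeta})$ is an embedding of $\Sp^1$ into $\CC$ with nonvanishing derivative.
\item If $D_a$ is the bounded domain enclosed by $\Gamma_a$, then
\[
U_k=\{(a,b):a\in U_{k-1},\ b\in D_a\}.
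\]
This set is connected, and the fiber of $V_k$ over $a\in U_{k-1}$ is $\overline{D_a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $k$. By \eqref{eq-U2} or by the previous step, $U_{k-1}$ is connected. For $a\in U_{k-1}$, let $F_a\subset\CC$ and $O_a\subset F_a$ be the fibers of $V_k$ and $U_k$ over $a$. Then $F_a$ is compact and nonempty, and $O_a$ is open. By \eqref{eq-type}, the points of $F_a\setminus O_a$ are exactly those that come from translators of type $k$.

\textbf{Step 1.} No nonempty subset of $\CC$ is both compact and open, so $F_a\ne O_a$. Thus translators of type $k$ exist, and by rotation they exist with every phase. Fix $\zeta$, and let $Y\subset U_{k-1}$ be the image under $A_{k-1}$ of the translators of type $k$ and phase $\zeta$. The set $Y$ is nonempty, and it is open by Proposition \ref{prop-local}.

We show that $Y$ is closed in $U_{k-1}$. Let $v_i$ have type $k$ and phase $\zeta$, and suppose $A_{k-1}v_i\to a\in U_{k-1}$. By Lemma \ref{lem-proper}, a subsequence converges to some $v$ with $A_{k-1}v=a$. By \eqref{eq-type}, $\type v\ge k$. The points $A_kv_i$ lie outside the open set $U_k$, and hence so does $A_kv$. Thus $\type v=k$. By Lemma \ref{lem-mirror}, $v$ has phase $\zeta$, so $a\in Y$.

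It follows that $Y=U_{k-1}$, which is the existence claim in (a). Uniqueness is Corollary \ref{cor-rigid}(c). By uniqueness, $v_{a,\zeta}$ agrees locally, for fixed $\zeta$, with the family of Proposition \ref{prop-local}, and
\begin{equation}\label{eq-rot}
v_{a,e^{ik\phi}\zeta}=R_\phi\, v_{R_{-\phi}a,\zeta}.
\end{equation}
This gives the analyticity in (a).

\textbf{Step 2.} The map $\Gamma_a$ is injective by Corollary \ref{cor-rigid}(b). Put $v=v_{a,\zeta}$, and let $w$ be the derivative of \eqref{eq-rot} at $\phi=0$. The left side shows that $L_vw=0$ and $A_{k-1}w=0$. The right side shows that $w+\p_\theta v\in\J_{k-1}(L_v)$. Elements of $\J_{k-1}(L_v)$ lie in $C^{2,\beta}_\mu$ for some $\mu<p$. So the leading term of $w$ is $-\kappa r^p(h^p)'$, where $h$ is the profile of $v$. Lemma \ref{lem-degree}(b) gives $N(w)=k$, and then Lemma \ref{lem-degree}(a) gives $a_k(w)\ne0$. This proves (b).

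\textbf{Step 3.} We now know that $O_a=F_a\setminus\Gamma_a(\Sp^1)$. This set is bounded, and it is open and closed in $\CC\setminus\Gamma_a(\Sp^1)$. So it is empty or equal to $D_a$. Let $\Omega=\{(a,b):a\in U_{k-1},\ b\in D_a\}$. Since $\Gamma_a$ varies continuously, $\Omega$ is open. It has connected fibers over a connected base, so it is connected. The nonempty set $U_k=V_k\cap\Omega$ is open and closed in $\Omega$. Hence $U_k=\Omega$, and (c) follows.
\end{proof}

We next map each $\overline{D_a}$ to the closed unit disc $\overline\DD$ in a canonical way. To record the dependence on $\alpha$, we write $s=(\alpha,a)\in\mathcal U_k$ and use the notation $\Gamma_s$, $D_s$. Let $g_s:\overline{D_s}\to\CC$ be the harmonic function with boundary values $\Gamma_s^{-1}$.

\begin{lemma}\label{lem-harm}
The map $(s,b)\mapsto(s,g_s(b))$ is a $C^1$ diffeomorphism from $\{(s,b):s\in\mathcal U_k,\ b\in\overline{D_s}\}$ onto $\mathcal U_k\times\overline\DD$. It is a real analytic diffeomorphism between the interiors.
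\end{lemma}

\begin{proof}
The Rad\'o--Kneser--Choquet theorem \cite[Section 3.1]{Dur} says that the harmonic extension of a homeomorphism of $\Sp^1$ is a homeomorphism of $\overline\DD$, with nonzero Jacobian in $\DD$. After composing with a Riemann map, it applies to $g_s$. At a boundary point with $g_s=\zeta$, the function $\operatorname{Re}(\bar\zeta g_s)$ has a maximum. Its tangential derivative vanishes there, and by Hopf's lemma its normal derivative does not. The tangential derivative of $\operatorname{Im}(\bar\zeta g_s)$ is nonzero. So $g_s:\overline{D_s}\to\overline\DD$ is a diffeomorphism.

Fix $s_0$, and let $H_s$ be the harmonic extension of $\Gamma_s\circ\Gamma_{s_0}^{-1}$ to $D_{s_0}$. The map $s\mapsto H_s\in C^{2,\beta}(\overline{D_{s_0}})$ is analytic and $H_{s_0}=\mathrm{id}$. Hence $H_s$ is a diffeomorphism onto $\overline{D_s}$ for $s$ near $s_0$. The function $g_s\circ H_s$ solves a Dirichlet problem on $D_{s_0}$ with fixed boundary values, and the coefficients are analytic in $s$ with values in $C^{0,\beta}$. So $s\mapsto g_s\circ H_s\in C^{2,\beta}(\overline{D_{s_0}})$ is analytic. This proves the first assertion.

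It also shows that the Cauchy data of $g_s$, pulled back to $\Sp^1$ by $\Gamma_s$, are analytic in $s$. By Green's representation formula, $g_s(b)$ is analytic in $(s,b)$ for $b\in D_s$.
\end{proof}

\begin{definition}[Schur parameters]
For $k\ge3$, let $\mathcal O_k:=\{(\alpha,v)\in\X:\alpha k^2<1,\ \type v\ge k\}$. On this set define
\[
\gamma_k(v):=g_{(\alpha,A_{k-1}v)}\big(a_k(v)\big)\in\overline\DD .
\]
\end{definition}

By \eqref{eq-type}, $\mathcal O_k$ is the preimage of $\mathcal U_k$, so it is open. By Lemma \ref{lem-harm}, $\gamma_k$ is continuous on it. Moreover $|\gamma_k(v)|=1$ exactly when $v$ has type $k$, and then $\gamma_k(v)$ is the phase of $v$.

\section{Proofs of Theorems \ref{thm-precise} and \ref{thm-jet}}

\begin{proof}[Proof of Theorem \ref{thm-precise}]
For $(\alpha,v)\in\X$, put $z_0=-a_0(v)$, $z_1=2a_1(v)$ and $z_2=a_2(v)$. For $k\ge3$, put
\begin{equation}\label{eq-z}
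z_k=\sqrt{1-\alpha k^2}\ \gamma_k\prod_{j=3}^{k-1}\sqrt{1-|\gamma_j|^2}\quad\text{on }\mathcal O_k,\qquad z_k=0\quad\text{off }\mathcal O_k .
\end{equation}
We show that $Z(\alpha,v):=(\alpha,z)$ is the inverse of the required map.

\textbf{Step 1.} Fix $\alpha$. Attach to $v$ the list $(A_2v;\gamma_3,\dots,\gamma_n)$ with $n=\min\{\type v,m\}$. By Lemma \ref{lem-harm}, the list determines $a_3(v),\dots,a_n(v)$ one after another. By Corollary \ref{cor-rigid}, it then determines $v$. By \eqref{eq-U2} and Proposition \ref{prop-schur}, the lists of translators of type $k$ fill out $E_2\times\DD^{k-3}\times\Sp^1$, and those of type $\infty$ fill out $E_2\times\DD^{m-2}$. From \eqref{eq-z},
\[
1-\sum_{j=3}^k\frac{|z_j|^2}{1-\alpha j^2}=\prod_{j=3}^k(1-|\gamma_j|^2)\qquad(3\le k\le n).
\]
So \eqref{eq-z} is inverted by
\begin{equation}\label{eq-inv}
\gamma_k=\frac{z_k}{\sqrt{1-\alpha k^2}}\Big(1-\sum_{j=3}^{k-1}\frac{|z_j|^2}{1-\alpha j^2}\Big)^{-1/2},
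\end{equation}
applied for $k=3,4,\dots$ until $|\gamma_k|=1$ or $k=m$. Hence $Z:\X\to\mathcal P$ is a bijection, and (i) holds.

\textbf{Step 2.} The coordinate $z_k$ is continuous on the open set $\mathcal O_k$. Suppose that points $(\alpha_i,v_i)\in\mathcal O_k$ converge to $(\alpha,v)\notin\mathcal O_k$. If $\alpha k^2=1$, the first factor in \eqref{eq-z} tends to $0$. Otherwise $v$ has some type $j<k$, and then $|\gamma_j(v_i)|\to|\gamma_j(v)|=1$. In both cases $z_k\to0$. So $Z$ is continuous.

If $Z(\alpha_i,v_i)$ converges in $\mathcal P$, then by Lemma \ref{lem-proper} every subsequence of $(\alpha_i,v_i)$ has a convergent subsequence. Its limit is the preimage of $\lim Z(\alpha_i,v_i)$. Thus $Z$ is a homeomorphism.

\textbf{Step 3.} The tip lies over $Dv(0)=2a_1(v)$ at height $-v(0)$. Adding an affine function to $v$ changes neither the phase nor $a_j$ for $j\ge2$. So it leaves the curves $\Gamma_a$ and the numbers $\gamma_k$ unchanged. By \eqref{eq-rot}, $\Gamma_{R_\phi a}(e^{ik\phi}\zeta)=e^{ik\phi}\Gamma_a(\zeta)$. Uniqueness of the harmonic extension then gives $\gamma_k(R_\phi v)=e^{ik\phi}\gamma_k(v)$. Likewise $\Gamma_{\bar a}(\bar\zeta)=\overline{\Gamma_a(\zeta)}$, so the reflection conjugates $\gamma_k$. This proves (ii).

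On $\mathcal P^k$, formula \eqref{eq-inv} and Lemma \ref{lem-harm} show that $A_{k-1}v$ and the phase are analytic in $(\alpha,z)$. By Proposition \ref{prop-schur}(a), $v(y)$ is analytic in $(\alpha,z,y)$. On $\mathcal P^\infty_m$, the jet $A_mv$ is analytic in $(\alpha,z)$ for the same reason. By Corollary \ref{cor-rigid}(a), $v$ agrees there locally with the family of Proposition \ref{prop-local}, so it is again analytic. Since $D^2v>0$, the implicit function theorem transfers analyticity to the Legendre transform $u$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jet}]
Let $v,\tilde v$ be the Legendre transforms. By Proposition \ref{prop-diff}, $N(v-\tilde v)\le n$. The relation $Du(x)=D\tilde u(x)=y$ is equivalent to $Dv(y)=D\tilde v(y)=x$, which gives (b). For $q\ge1$, the functions $u,\tilde u$ have the same Taylor polynomial of degree $q$ at $x$ exactly when $v,\tilde v$ do at $y=Du(x)$. For $q=n$ and $v\ne\tilde v$, this would force $N(v-\tilde v)>n$. So (a) holds.

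For (c), we claim that there is $\tilde v\ne v$ with $A_{n-1}\tilde v=A_{n-1}v$. If $n=2$, this follows from \eqref{eq-U2}. If $n\ge3$, then $A_{n-1}v\in U_{n-1}$, and it follows from Proposition \ref{prop-schur}(c). By Lemma \ref{lem-degree}(a), $v$ and $\tilde v$ have the same Taylor polynomial of degree $n-1$ at $0$.
\end{proof}

The way the pieces are attached implies that the level curves of a single translator can pass through several shrinkers in turn.

\begin{corollary}[Changes of shape]
Let $h^{(1)},\dots,h^{(q)}$ be profiles of strictly increasing types, with arbitrary phases, and let $\delta>0$. There are a translator with profile $h^{(q)}$ and heights $l_1,\dots,l_q$ such that $l_1>1/\delta$, $l_{i+1}>l_i/\delta$, and
\[
\sup_\theta\Big|\frac{S(l_i,\theta)}{c_\alpha l_i^{1-2\alpha}}-h^{(i)}(\theta)\Big|<\delta\qquad(1\le i\le q).
\]
\end{corollary}

\begin{proof}
For $q=1$, take any translator with profile $h^{(1)}$ and use Theorem \ref{thm-CCK}. Suppose a translator and heights have been found for $q-1$. The inequalities at these heights are open conditions. By Remark \ref{rem-cons}(a) and (b), they also hold for some translator with profile $h^{(q)}$. Now take $l_q$ large.
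\end{proof}

\section{Proof of Theorem \ref{thm-reg}}

In this section $\alpha$ is fixed and $\|\cdot\|$ is the norm of $C^j(\overline B_R)$. The map $A_m$ is continuous, proper and injective on $\X_\alpha$, so it is a homeomorphism onto $V_m$. By Remark \ref{rem-cons}(a), $V_m=\overline{U_m}$. Convergence in $\|\cdot\|$ implies convergence of $A_m$ by interior regularity. Hence $\|\cdot\|$ induces the given topology on $\X_\alpha$.

\begin{lemma}[Limits of differences]\label{lem-limit}
Let $v_i\ne\tilde v_i$ both converge to $v$ in $\X_\alpha$, and suppose $\min\{\type\tilde v_i,m\}\le n$ for all $i$. Then a subsequence of $w_i=(v_i-\tilde v_i)/\|v_i-\tilde v_i\|$ converges in $C^\infty_{\rm loc}(\R^2)$ to a nonzero element of $\J_n(L_v)$.
\end{lemma}

\begin{proof}
Adding a linear function $\ell$ to a translator does not change its type. So Proposition \ref{prop-diff} gives $N(w_i-\ell)\le n$ for every $\ell$. In other words, $\p w_i$ is constant or takes each value at most $n-1$ times, counted with multiplicity.

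By \eqref{eq-diff}, the $w_i$ solve elliptic equations whose coefficients converge smoothly to those of $L_v$. Hence $\p w_i$ is uniformly bounded on $B_{R/2}$. We claim that it is uniformly bounded on $B_{R'}$ for each $R'>R$. We may assume that it is nonconstant. On $B_{2R'}$, ellipticity makes $\p w_i$ quasiregular, with a constant independent of $i$. By the Sto\"ilow factorization \cite[Section 5.5]{AIM},
\[
\p w_i=P_i\circ\sigma_i ,
\]
where $P_i$ is holomorphic and the $\sigma_i:B_{2R'}\to\DD$ are uniformly quasiconformal homeomorphisms with $\sigma_i(0)=0$. By Mori's theorem, the maps $\sigma_i^{\pm1}$ are uniformly H\"older continuous. So the $P_i$ are uniformly bounded on a fixed disc about $0$, and the sets $\sigma_i(B_{R'})$ lie in a fixed compact subset of $\DD$. Cartwright's theorem \cite[Chapter 2]{Hay} says that a holomorphic function $P$ on $\DD$ that takes each value at most $q$ times satisfies
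\[
|P(\eta)|\le C_q\max_{0\le l\le q}|P^{(l)}(0)|\,(1-|\eta|)^{-2q}.
\]
Applied to $P_i$ with $q=n-1$, this proves the claim.

A subsequence of $w_i$ now converges in $C^\infty_{\rm loc}$ to some $w$ with $L_vw=0$ and $\|w\|=1$. If $w$ is affine, we are done. Otherwise, winding numbers on small circles persist under the convergence, so $N(w-\ell)\le n$ for all linear $\ell$. By Lemma \ref{lem-asym}, the ratio of the eigenvalues of $D^2v$ is bounded on $\R^2$. Therefore $\p w=P\circ\sigma$, with $P$ entire and $\sigma$ a quasiconformal homeomorphism of $\CC$. The function $P$ has finite valence, so it is a polynomial. The map $\sigma$ has polynomial growth \cite[Chapter 3]{AIM}. Thus $w\in\J_n(L_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
(a) Let $T_v:E_m\to\J_m(L_v)$ be the inverse of $A_m$ given by Proposition \ref{prop-linear}. It is injective as a map into $C^j(\overline B_R)$. Lemma \ref{lem-limit} with $n=m$ shows that
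\begin{equation}\label{eq-strict}
v'-v''=T_vA_m(v'-v'')+o(\|v'-v''\|)\qquad\text{as }v',v''\to v .
\end{equation}
Hence $\|v'-v''\|$ and $|A_mv'-A_mv''|$ are comparable near $v$, and $A_m^{-1}$ has derivative $T_v$ at $A_mv$. At a point of the open set $U_m$, the derivative in any direction is a limit of difference quotients. So \eqref{eq-strict} gives $T_{v'}\to T_v$ as $v'\to v$ with $A_mv'\in U_m$. Since $U_m$ is dense in $V_m$, the map $v\mapsto T_v$ is continuous on $\X_\alpha$.

(b) Let $v$ have type $k$. Lemma \ref{lem-limit} with $\tilde v_i=v$ shows that the tangent cone $\mathcal C$ at $v$ lies in $\J_k(L_v)$. The map $A_k$ is an isomorphism from this space onto $E_k$. By Proposition \ref{prop-schur}, near $A_kv$ the set $V_k$ is a closed domain with analytic boundary passing through $A_kv$. Its tangent cone is thus a half-space $H$, and $A_k\mathcal C\subset H$.

Conversely, let $e\in H\setminus\{0\}$. Choose $v_i$ and $\lambda_i>0$ with $A_kv_i\to A_kv$ and $\lambda_iA_k(v_i-v)\to e$. By Lemma \ref{lem-proper} and Corollary \ref{cor-rigid}(b), $v_i\to v$. Along a subsequence, $(v_i-v)/\|v_i-v\|$ converges smoothly to a nonzero $w\in\mathcal C$. Then $A_kw\ne0$, and $e$ is a positive multiple of $A_kw$. Hence $A_k\mathcal C=H$.

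(c) If $\alpha\ge1/16$, then $m\le3$. By \eqref{eq-U2} and Lemma \ref{lem-harm}, the map $A_mv\mapsto z$ is a $C^1$ diffeomorphism up to the boundary. Together with (a), this gives the first assertion.

Now let $v$ have type $k<m$. By Lemma \ref{lem-limit}, the tangent cone of $V_m$ at $A_mv$ lies in $A_m\J_k(L_v)$, which is a proper subspace of $E_m$. Therefore
\begin{equation}\label{eq-cusp}
|V_m\cap B_\delta(A_mv)|=o(\delta^{2m+1})\qquad\text{as }\delta\to0 .
\end{equation}
Suppose a neighborhood of $v$ were bi-Lipschitz equivalent to an open subset of a closed half-space. By (a), the same would hold for a neighborhood of $A_mv$ in $V_m$. The half-space would have dimension $2m+1$, by invariance of dimension. Bi-Lipschitz maps change Lebesgue measure by bounded factors, so $|V_m\cap B_\delta(A_mv)|\ge c\,\delta^{2m+1}$ for small $\delta$. This contradicts \eqref{eq-cusp}.
\end{proof}

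\begin{remark}
For $1/16\le\alpha<1/9$, we have not decided whether the embedding is smoother than $C^1$ up to the boundary.
\end{remark}

\appendix

\section{The Legendre transform near infinity}\label{app-A}

\begin{proof}[Proof of Lemma \ref{lem-asym}]
(a) The function $e^t=rh(\theta)$ has Hessian $r(h''+h)\,d\theta^2=e^th^{-2p}d\theta^2$. Since $\bar v_h=\kappa e^{pt}$, we get
\[
D^2\bar v_h=\kappa p\,e^{pt}\big((p-1)\,dt^2+h^{-2p}d\theta^2\big),\qquad dy=r^2\,dt\,d\theta .
\]
This gives strict convexity and $\det D^2\bar v_h=\kappa^2p^2(p-1)r^{2p-4}=r^{2p-4}$. The cofactor matrix is divergence free and equals $r^{2p-4}(D^2\bar v_h)^{-1}$. So for a test function $\varphi$ supported away from $0$,
\[
-\int\varphi\,\bar Lw\,dy=\frac1{\kappa p}\iint e^{(p-2)t}h^{2-2p}\Big(\frac{w_t\varphi_t}{p-1}+h^{2p}w_\theta\varphi_\theta\Big)dt\,d\theta .
\]
Integration by parts yields \eqref{eq-Lbar}.

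(b) We have $v(re^{i\theta})=\sup_l\,(rS(l,\theta)-l)$. A direct calculation gives
\[
\sup_{l>0}\,\big(rc_\alpha l^{1-2\alpha}h(\theta)-l\big)=\bar v_h(re^{i\theta}).
\]
By Theorem \ref{thm-CCK}, for large $r$ both suprema are attained where $l$ is comparable to $r^p$. Hence $v=\bar v_h+O(r^{p-\eps})$ for some $\eps\in(0,1)$.

The functions $v_R=R^{-p}v(R\,\cdot)$ solve $\det D^2v_R=(R^{-2}+|y|^2)^{p-2}$. They converge locally uniformly to the strictly convex function $\bar v_h$ as $R\to\infty$. By the interior estimates \cite[Chapters 3--4]{Fig}, they are bounded in every $C^j$ norm on compact subsets of $\R^2\setminus\{0\}$. On such sets, $v_R-\bar v_h$ is $O(R^{-\eps})$. By \eqref{eq-diff}, it solves a uniformly elliptic linear equation whose right side is $O(R^{-2})$ in every $C^j$ norm. The Schauder estimates give $v_R-\bar v_h=O(R^{-\eps})$ in $C^{j,\beta}(B_4\setminus B_1)$, as claimed.
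\end{proof}

\section{Compactness estimate}\label{app-B}

The first step below is Caffarelli's argument for doubling measures \cite{Caf}.

\begin{proof}[Proof of Lemma \ref{lem-proper}]
Let $(\alpha,A_2v)$ range over a compact set. The positive constants $c,C$ below depend only on this set. After subtracting an affine function, we may assume $v(0)=0$ and $Dv(0)=0$. Since $\det D^2v(0)=1$, we have $(\Delta v(0))^2=4+16|a_2(v)|^2$. Hence $D^2v(0)\ge cI$.

\textbf{Step 1.} For $s>0$ let $\Omega_s=\{v<s\}$. By John's lemma there is an affine map $T$, with linear part $T_0$, such that $T(B_1)\subset\Omega_s\subset T(B_2)$. The function $\hat v=s^{-1}v\circ T-1$ solves
\[
\det D^2\hat v=\hat f:=s^{-2}(\det T_0)^2f_p\circ T .
\]
Since $-1\le\hat v\le0$ on $B_1$, we have $|D\hat v|\le2$ on $B_{1/2}$, and so $\int_{B_{1/2}}\hat f\le4\pi$. The function $\hat f$ is the $(p-2)$-th power of a nonnegative quadratic polynomial. Such polynomials of norm one form a compact set, so $\int_{B_2}\hat f\le C\int_{B_{1/2}}\hat f\le C$. In the original variables,
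\begin{equation}\label{eq-B1}
|\Omega_s|\int_{\Omega_s}f_p\le Cs^2 .
\end{equation}
Alexandrov's maximum principle \cite[Chapter 2]{Fig} gives $|\hat v|^2\le C\operatorname{dist}(\cdot,\p(T^{-1}\Omega_s))$. Thus $T^{-1}\Omega_{s/2}$ stays at distance at least $c$ from the boundary of $T^{-1}\Omega_s$, and
\begin{equation}\label{eq-B2}
(1+c)\,\Omega_{s/2}\subset\Omega_s .
\end{equation}

\textbf{Step 2.} Take $s=s_0:=\min_{|y|=1}v$. Then $\Omega_{s_0}\subset B_1$ has diameter at least $1$, so $1/4\le\|T_0\|\le1$. On $T^{-1}\Omega_{s_0}$, the function $f_p\circ T$ is at least $1$ and is bounded in $C^1$. Comparison with paraboloids shows that $s_0$ is comparable to $|\det T_0|$. So $\hat f\ge c$, and $\hat f$ is bounded in $C^1$ on this set. Caffarelli's interior $C^{2,\beta}$ estimate \cite[Chapter 4]{Fig} now bounds $D^2\hat v$ at the minimum point:
\[
s_0^{-1}\,T_0^{\mathsf T}D^2v(0)\,T_0\le CI .
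\]
It follows that $s_0\ge c\|T_0\|^2\ge c$. Hence $s_0$ and $|\det T_0|$ are comparable to $1$, the map $T_0^{-1}$ is bounded, and $B_c\subset\Omega_{s_0}$.

\textbf{Step 3.} Iterating \eqref{eq-B2} gives $v\le C(1+|y|)^C$. If $|y|\ge1$ and $s=v(y)$, then $\overline{\Omega_s}$ contains the convex hull of $B_c$ and $y$. So $|\Omega_s|\ge c|y|$ and $\int_{\Omega_s}f_p\ge c|y|^{2p-3}$. By \eqref{eq-B1},
\[
c|y|^{p-1}\le v(y)\le C(1+|y|)^C\qquad\text{for }|y|\ge1 .
\]
Every sequence of such pairs $(\alpha,v)$ therefore has a subsequence that converges locally uniformly. The limit is an entire Alexandrov solution of \eqref{eq-v}, and it is superlinear because $p>2$. In the plane such a solution is strictly convex and smooth \cite{Fig}, so the limit belongs to $\X$.
\end{proof}

\end{document}
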